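# A short proof of finite generation for tautological rings of manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randal-Williams proved that the tautological ring of an even-dimensional manifold is finitely generated under either of two hypotheses on its rational cohomology. We deduce both cases from one identity in ordinary cohomology, using only fibre integration, the Thom class and the Künneth formula. The same argument proves the theorem for a larger class of manifolds.

## 1. Introduction

All cohomology has rational coefficients. Let $W$ be a closed, connected, oriented smooth manifold of dimension $2n>0$. Let
$$\pi\colon E\simeq B\mathrm{Diff}^+(W,*)\longrightarrow B=B\mathrm{Diff}^+(W)$$
be the universal $W$-bundle, with $B$ a connected CW complex, and write $\int\colon H^*(E)\to H^{*-2n}(B)$ for fibre integration.

The vertical tangent bundle has characteristic classes $p_1,\dots,p_{n-1},e\in H^*(E)$. The *tautological ring* $R=R^*(W)\subset H^*(B)$ is the $\mathbb Q$-algebra generated by the classes $\kappa_c=\int c$, where $c$ is a monomial in $p_1,\dots,p_{n-1},e$. The *pointed tautological ring* $S=R^*(W,*)\subset H^*(E)$ is the $R$-algebra generated by $p_1,\dots,p_{n-1},e$. We suppress $\pi^*$ from the notation. Both rings lie in even degrees, and $\int S\subset R$ because $\int$ is $H^*(B)$-linear.

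**Theorem 1** (Randal-Williams [RW, Theorem A]). *Assume that either*

- **(H1)** $H^*(W)$ *is non-zero only in even degrees, or*
- **(H2)** $H^*(W)$ *is non-zero only in degrees* $0$, $2n$ *and odd degrees, and* $\chi(W)\ne0$.

*Then $R$ is a finitely generated $\mathbb Q$-algebra, and $S$ is a finitely generated $R$-module.*

(Connectedness of $W$ is implicit in [RW], where it is used to identify $E$ with $B\mathrm{Diff}^+(W,*)$.)

### Previous proofs

Grigoriev [Gr] proved finite generation of $R$ for $(n-1)$-connected $W$ of genus greater than $1$, with $n$ odd. His proof analyses the Serre spectral sequence and builds on work of Morita and Randal-Williams on surfaces. Under (H1), there is a short argument in [RW, §2.2] if one also assumes that $\pi$ satisfies the Leray–Hirsch property. Berglund [Be] and Prigge [Pr] later developed rational models that compute tautological classes for simply connected fibres.

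To my knowledge, the only proof of the full theorem is the one in [RW, §§2.3–2.7]. It uses Schur functors on parametrised $H\mathbb Q$-module spectra and then splits into two cases.

- For (H1) it uses strong dualisability, partial traces in monoidal categories, and the comparison of categorical trace, Becker–Gottlieb transfer and fibre integration.
- For (H2) it uses fibrewise Poincaré duality of spectra to generalise Grigoriev's nilpotence theorem, and then appeals to the calculations of [Gr, §5].

### What is new

The proof below needs none of these tools and quotes no result about tautological rings. We write down one explicit cohomology class on a fibre power of $E$: a determinant under (H1), a permanent under (H2). It is idempotent under convolution and zero on a fibre, and a cup product argument shows that such a class is zero. Integrating it gives the required monic equations directly. In particular, Grigoriev's nilpotence theorem is bypassed rather than reproved.

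The argument also gives the following result, which I believe is new.

**Theorem 2.** *The conclusions of Theorem 1 hold whenever the ring $H^{\mathrm{ev}}(W)$ is generated by the Pontryagin and Euler classes of $W$.*

This contains case (H2), where $H^{\mathrm{ev}}(W)$ is spanned by $1$ and $e$.

### Credit for ideas

The reduction to integrality, and the idea of exploiting a vanishing exterior or symmetric power, come from [RW] and [Gr]. Identity (3) below is a version for bundles of Kimura's finite-dimensionality relation for algebraic cycles [Ki], written as in [Y, §1.5]. The projector used for (H2) is modelled on the usual Künneth projector for a family of curves, as in [PTY]. The passage from antisymmetrisation to Cayley–Hamilton is classical [Pro]. Lemma 3 combines the Lusternik–Schnirelmann cup-length argument with the observation, familiar in the theory of motives, that a nilpotent idempotent is zero.

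## 2. Notation and standard facts

Let $E^m=E\times_B\dots\times_BE$ be the $m$-fold fibre power. "On the fibre" means after restriction to $W^m\subset E^m$. Since $B$ is connected, a class that vanishes on one fibre vanishes on all of them.

We write classes on $E^m$ as functions $f(u_1,\dots,u_m)$. Substituting variables means pulling back along the corresponding map of fibre powers. The symbol $\int\cdots du_i$ means fibre integration along the map that forgets $u_i$.

Fibre integration is natural for pullbacks of bundles, is linear over the cohomology of the base, and is compatible with composition of bundles [BH, §8]. So the usual rules for integrals apply: we may substitute for free variables, pull out factors that do not involve the integration variable, and change the order of integration. No signs arise for classes of even degree, because $\dim W$ is even.

We also use the following fact about cup products.

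**(C)** *If a space $Y$ is covered by open sets $U_1,\dots,U_N$, and $z_i\in H^*(Y)$ vanishes on $U_i$, then $z_1\cdots z_N=0$.*

Indeed, $z_i$ lifts to $H^*(Y,U_i)$, so the product lifts to $H^*(Y,Y)=0$.

**The diagonal class.** The diagonal in $E^2$ has a fibrewise tubular neighbourhood, and its normal bundle is the vertical tangent bundle. Let $\delta\in H^{2n}(E^2)$ be the image of the Thom class. Then
$$\delta(u,u)=e(u),\qquad \int\delta(u,v)\,dv=1,\qquad \delta(u,v)=\delta(v,u).\tag{1}$$
The first two equations are the definitions of the Euler and Thom classes. The third holds because exchanging the factors acts by $-1$ on a normal bundle of even rank.

For any class $f(v)$, possibly depending also on $u$ and on further variables, we have
$$\int\delta(u,v)f(v)\,dv=f(u).\tag{2}$$
To see this, note that $\delta(u,v)$ vanishes off the diagonal. The class $f(v)-f(u)$ vanishes where $(u,v)$ lies in the tubular neighbourhood, since there $v$ can be deformed to $u$. Their product is zero by (C), and (2) follows from (1).

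## 3. One identity

For $X=E^m$, define the convolution of two even-degree classes on $X\times_BX$ by
$$(A\circ A')(\mathbf u,\mathbf w)=\int A(\mathbf u,\mathbf v)\,A'(\mathbf v,\mathbf w)\,d\mathbf v,$$
where bold letters denote $m$-tuples of variables. Call $A$ a *projector* if $A\circ A=A$. For $m=1$, the class $\delta$ is a two-sided unit for convolution, by (1) and (2).

**Lemma 3.** *A projector that vanishes on the fibre is zero.*

*Proof.* A rational cohomology class is detected by cycles, and each cycle lies over a finite subcomplex of $B$. So we may restrict to a finite subcomplex and cover it by contractible open sets $U_1,\dots,U_N$. The projector $A$ vanishes on each fibre, hence over each $U_i$. Now
$$A(\mathbf u_0,\mathbf u_N)=\int A(\mathbf u_0,\mathbf u_1)A(\mathbf u_1,\mathbf u_2)\cdots A(\mathbf u_{N-1},\mathbf u_N)\,d\mathbf u_1\cdots d\mathbf u_{N-1}.$$
The $i$-th factor vanishes over $U_i$, so the integrand is zero by (C). ∎

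**Lemma 4.** *Let $K\in H^{2n}(E^2)$ be a projector. Suppose that on the fibre*
$$K(u,v)=\sum_{\alpha=1}^r y_\alpha(u)z_\alpha(v),$$
*where the $y_\alpha\in H^*(W)$ all have even degree or all have odd degree. Put $\varepsilon=\operatorname{sgn}$ in the even case and $\varepsilon=1$ in the odd case. Then, summing over the permutations $\sigma$ of $\{0,\dots,r\}$,*
$$\sum_\sigma\varepsilon(\sigma)\prod_{i=0}^rK(u_{\sigma(i)},v_i)=0\quad\text{in }H^*(E^{2r+2}).\tag{3}$$

*Proof.* Write $K_\sigma$ for the product in (3). Since $K\circ K=K$, we have $K_\sigma\circ K_\tau=K_{\sigma\tau}$. Hence $\frac1{(r+1)!}\sum_\sigma\varepsilon(\sigma)K_\sigma$ is a projector, and by Lemma 3 it suffices to prove (3) on the fibre. There the left side is
$$\sum_{\alpha_0,\dots,\alpha_r=1}^{r}\ \sum_\sigma\varepsilon(\sigma)\prod_{i=0}^r y_{\alpha_i}(u_{\sigma(i)})\,z_{\alpha_i}(v_i).$$
Fix $\alpha_0,\dots,\alpha_r$. Two of them coincide, say $\alpha_j=\alpha_k$. Replacing $\sigma$ by $\sigma\cdot(j\,k)$ then interchanges two of the factors $y$. In the even case this changes the sign of $\varepsilon$ and preserves the product. In the odd case it preserves $\varepsilon$ and changes the sign of the product. So the terms cancel in pairs. ∎

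## 4. Proof of Theorem 1

**Reduction to integrality.** It suffices to show that each of $p_1,\dots,p_{n-1},e$ satisfies a monic equation over $R$.

Suppose they do, and let $R_0\subset R$ be the $\mathbb Q$-algebra generated by the finitely many coefficients of these equations. The equations express every monomial in $p_1,\dots,p_{n-1},e$ as an $R_0$-linear combination of a fixed finite list of monomials $c_1,\dots,c_t$. So $c_1,\dots,c_t$ span $S$ over $R$. Integrating shows that every $\kappa_c$ is an $R_0$-linear combination of the $\kappa_{c_j}$. Thus $R=R_0[\kappa_{c_1},\dots,\kappa_{c_t}]$ is finitely generated.

We now show that every homogeneous $x\in S$ is integral over $R$.

**Case (H1).** By the Künneth formula, the even case of Lemma 4 applies to $K=\delta$, with $r=\dim H^*(W)$. Integrate (3) over $v_0$, which removes the factor with $i=0$. Then put $v_i=u_i$ for $i\ge1$, multiply by $x(u_1)\cdots x(u_r)$, and integrate:
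$$\sum_\sigma\operatorname{sgn}(\sigma)\int\prod_{i=1}^r\delta(u_{\sigma(i)},u_i)\,x(u_i)\ du_1\cdots du_r=0 .$$
Each integral is a product over the cycles of $\sigma$. By (2), integrating along a cycle identifies its variables one after another.

- A cycle of length $\ell$ not containing $0$ contributes $\int\delta(u,u)x(u)^\ell\,du=\int ex^\ell\in R$.
- The cycle containing $0$ lacks the factor with $i=0$. If its length is $\ell_0(\sigma)$, it contributes $x(u_0)^{\ell_0(\sigma)-1}$.

Therefore, in $H^*(E)$,
$$\sum_\sigma\operatorname{sgn}(\sigma)\,x^{\ell_0(\sigma)-1}\prod_{\substack{\gamma\text{ a cycle of }\sigma\\ 0\notin\gamma}}\Big(\int ex^{|\gamma|}\Big)=0.\tag{4}$$
The highest power $x^r$ comes from the $r!$ cycles of length $r+1$, so its coefficient is $(-1)^rr!\neq0$. Hence $x$ is integral over $R$.

**Case (H2).** Write $\chi=\chi(W)$ and put
$$a=\frac e\chi-\frac{\kappa_{e^2}}{2\chi^2}\in S.$$
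From $\int1=0$ and $\int e=\chi$ we get $\int a=1$ and $\int a^2=0$. Thus
$$\int\big(a(u)+a(v)\big)\big(a(v)+a(w)\big)\,dv=a(u)+a(w).$$
So $a(u)+a(v)$ is a projector, and hence so is its complement
$$K(u,v)=\delta(u,v)-a(u)-a(v).$$

On the fibre, $1$ and $a$ form a basis of $H^{\mathrm{ev}}(W)$. By the Künneth formula, $\delta$ restricts there to $\lambda a(u)+\mu a(v)$ plus a class in $H^{\mathrm{odd}}(W)\otimes H^{\mathrm{odd}}(W)$. Integrating over $u$, or over $v$, gives $\lambda=\mu=1$. So the odd case of Lemma 4 applies to $K$, with $r=\dim H^{\mathrm{odd}}(W)$.

Put $u_0=\dots=u_r=u$ in (3). All the terms become equal, so $K(u,v_0)\cdots K(u,v_r)=0$. Multiplying by $x(v_0)\cdots x(v_r)$ and integrating gives
$$\Big(\int K(u,v)\,x(v)\,dv\Big)^{r+1}=0,\tag{5}$$
that is,
$$\Big(x-a\int x-\int ax\Big)^{r+1}=0.\tag{6}$$
This shows that $x$ is integral over $R[a]$. For $x=a^2$ it reads $\big(a^2-\int a^3\big)^{r+1}=0$, so $a$ is integral over $R$. Hence $x$ is integral over $R$. This proves Theorem 1. ∎

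**Remark.** Equations (4) and (6) are exactly the relations obtained in [RW, §2.6] and [RW, §2.7]. So the shorter proof gives the same explicit generators. It also gives the trace relations used in [RW] for $\mathbb{CP}^2$ and $S^2\times S^2$.

## 5. Proof of Theorem 2

Only the projector changes. Choose homogeneous $a_1,\dots,a_s\in S$ that restrict to a basis of $H^{\mathrm{ev}}(W)$, and let $G$ be the matrix over $R$ with entries $G_{ij}=\int a_ia_j$.

Poincaré duality on $W$ gives $\sum_i\deg a_i=ns$. So $\det G$ has degree $2\sum_i\deg a_i-2ns=0$, and is a rational number. Restricting to a point of $B$ identifies it with the determinant of the intersection form on $H^{\mathrm{ev}}(W)$, which is non-zero. Hence $G$ is invertible over $R$.

The classes $b_i=\sum_j(G^{-1})_{ij}a_j\in S$ have degree $2n-\deg a_i$, and $\int b_ia_j$ equals $1$ if $i=j$ and $0$ otherwise. Consequently $\sum_ia_i(u)b_i(v)$ is a projector, and so is
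$$K(u,v)=\delta(u,v)-\sum_ia_i(u)b_i(v).$$

On the fibre the $b_i$ also form a basis of $H^{\mathrm{ev}}(W)$. So $\delta$ restricts there to $\sum_iy_i(u)b_i(v)$, for some even classes $y_i$, plus a class in $H^{\mathrm{odd}}(W)\otimes H^{\mathrm{odd}}(W)$. Integrating against $a_j(v)$ and using (2) gives $y_j=a_j$.

The odd case of Lemma 4 therefore applies, with $r=\dim H^{\mathrm{odd}}(W)$, and (5) follows as before. It now reads
$$\Big(x-\sum_ia_i\int b_ix\Big)^{r+1}=0\qquad\text{for all homogeneous }x\in S.$$
Thus $a_1,\dots,a_s$ span $S/\sqrt0$ over $R$, so $S/\sqrt0$ is integral over $R$. For each $x\in S$ there is then a monic polynomial $f$ over $R$ with $f(x)$ nilpotent, and a power of $f$ is a monic equation for $x$. The reduction at the start of §4 completes the proof. ∎

**Example.** For $q\ge2$, the class $p_1(\mathbb{HP}^q)$ is $2(q-1)$ times a generator of $H^4$, so it generates the rational cohomology ring. Theorem 2 therefore applies to the connected sum of $\mathbb{HP}^q$ with $g\ge1$ copies of $S^k\times S^{4q-k}$, for any odd $k$ with $0<k<4q$. These manifolds satisfy neither (H1) nor (H2), and their Euler characteristic $q+1-2g$ may be zero.
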